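\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathfrak{C}_+}
\newcommand{\Ap}{\mathfrak{A}_+}
\newcommand{\Ms}{\mathfrak{M}_\Sigma}
\newcommand{\Df}{\mathfrak{D}}

\begin{document}

\title[Multivariable Moment Problem with Complexity Constraint]
{A Complete Parameterization for the Multivariable Moment Problem with Complexity Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the scalar moment problem with complexity constraint, the rational solutions are precisely the maximizers of a family of concave functionals, and they are smoothly parameterized by a Euclidean space. For matrix-valued measures, the known entropy criteria either restrict the numerator to be scalar or exceed the degree bound. We prove both statements for matrix-valued measures on the circle. The criterion is the entropy plus the mean square error in predicting a linear functional of the future. Every such criterion has a unique maximizer, which obeys the degree bound and is found by one finite-dimensional convex program. Conversely, every vector ARMA model of order $n$ matching $n+1$ given covariances is obtained in this way. For $m$ channels, we show that these models form a manifold analytically diffeomorphic to the space of all $m\times mn$ matrices, by a map that is also analytic in the data. The results include tangential Nevanlinna--Pick interpolation, and solutions with a singular part appear as limits.
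\end{abstract}

\maketitle

\section{Introduction}

Let $c_0,c_1,\dots,c_n$ be $m\times m$ matrices whose block Toeplitz matrix is positive definite. The multivariable covariance extension problem asks for the nonnegative $m\times m$ matrix measures $\mu$ on the unit circle $\T$ such that
\begin{equation}\label{cov}
c_k=\int_\T z^{-k}d\mu,\qquad k=0,1,\dots,n.
\end{equation}
The solutions wanted in applications have a density
\begin{equation}\label{arma}
\Phi=A^{-1}BB^*A^{-*},
\end{equation}
where $A$ and $B$ are $m\times m$ matrix polynomials of degree at most $n$, nonsingular on the closed unit disc, with $A(0)=I$ and $B(0)>0$. This is a complexity constraint: the shaping filter $A^{-1}B$ is a vector ARMA model of order $n$, and its McMillan degree is at most $mn$.

For $m=1$ the problem goes back to Kalman \cite{Kalman}. Georgiou \cite{G83,G87} showed that the zeros of $B$ can be assigned freely, and Byrnes, Lindquist, Gusev and Matveev \cite{BLGM} showed that this gives a complete smooth parameterization. The solutions were then identified as the maximizers of weighted entropy functionals \cite{BGuL,BGL,GL,BL}. Karlsson, Lindquist and Ringh \cite{KLR} carried the theory over to scalar measures in several variables. Its two main conclusions, as in \cite[Theorems 4.5 and 4.6]{KLR}, are that a family of convex problems produces all solutions of the prescribed complexity and no others, and that these solutions are smoothly parameterized by a convex set that does not depend on the data.

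For $m>1$ the corresponding questions have, to our knowledge, remained open even on the circle. Degree theory gives a solution for each matrix numerator \cite{G83,ZB}; see also \cite{FPZ,TG}. It gives neither a convex problem nor coordinates, and a related parameterization proposed in \cite{G06} can have a singular Jacobian \cite{Zhu}. The Riccati approach of \cite{CL} is likewise less complete for matrices than for scalars. Blomqvist, Lindquist and Nagamune \cite{BLN} obtained by convex optimization the solutions with a scalar numerator, which account for $n$ of the $m^2n$ degrees of freedom. The criteria in \cite{FPR,FMP,Zorzi} admit matrix-valued priors, at the price of a higher degree. The recent criterion of Zhu and Zorzi \cite{ZZ} frees the numerator, but its spectra $Q^{-1}P^2Q^{-1}$, with $P$ and $Q$ trigonometric polynomials of degree $n$, are in general not of the form \eqref{arma}.

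Here we establish both conclusions for every $m$ and $n$. Let $(y_t)$ be a stationary process with spectral measure $\mu$, and let $\Phi$ be the density of the absolutely continuous part of $\mu$. For arbitrary $m\times m$ matrices $\beta_0,\dots,\beta_n$, consider
\begin{equation}\label{criterion}
\int\log\det\Phi+\mathbb{E}\,\Big\|\sum_{j=0}^n\beta_j(y_j-\hat y_j)\Big\|^2,
\end{equation}
where $\hat y_j$ is the best linear predictor of $y_j$ from $y_{-1},y_{-2},\dots$. This functional is concave in $\mu$. Theorem~\ref{main1} says that it has a unique maximizer subject to \eqref{cov}, that the maximizer has the form \eqref{arma}, and that every solution of the form \eqref{arma} occurs for some $\beta$. Different weights may give the same solution. Theorem~\ref{main2} provides nonredundant coordinates: it completes $c_0,\dots,c_n$ by an unconstrained $m\times mn$ matrix to a global analytic chart on the set of all pairs $(A,B)$. These coordinates are not spectral zeros, and we do not claim that $B$ determines the solution.

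Several ingredients have precedents. Maximizing a prediction error over a class of spectra is the basic device of minimax robust prediction \cite{VP,MM}, where ARMA spectra are known to occur as least favorable ones. Matching covariances together with impulse responses was studied in \cite{MR} and related to entropy in \cite{Franke}. Describing an extension by its denominator, without deciding positivity, is the idea of the Georgiou--Kimura parameterization \cite{G83,Kimura}. Proposition~\ref{lifting} is an instance of the convex lifting familiar from state feedback design \cite{BEFB,ZPT}, which has been used in \cite{BMM} to study the topology of sets of stabilizing gains.

Section~\ref{sec:general} formulates a more general moment problem and introduces the prediction error matrix. Section~\ref{sec:rational} describes the rational solutions. The variational characterization is proved in Section~\ref{sec:opt}, and the coordinates are constructed in Section~\ref{sec:coord}. Section~\ref{sec:boundary} treats solutions with spectral zeros on the circle or with a singular part. Two auxiliary lemmas are proved in Section~\ref{sec:app}.

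\section{The general multivariable moment problem}\label{sec:general}

The data have entries in $\F=\mathbb{R}$ or $\mathbb{C}$, while measures may be complex Hermitian in either case. An integral with no measure indicated is taken over $\T$ with respect to normalized Lebesgue measure, and we identify a density with the measure it defines. A star denotes conjugate transpose, taken pointwise on $\T$. A matrix is \emph{stable} if its eigenvalues lie in the open unit disc. \emph{Analytic} means real analytic.

We use the filter bank formulation of \cite{G02,GL}. Let $\nu>m$, $F\in\F^{\nu\times\nu}$ and $H\in\F^{\nu\times m}$. The following is assumed throughout.

\begin{cond}\label{cond}
The matrix $F$ is stable and has rank $\nu-m$, and the pair $(F,H)$ is reachable.
\end{cond}

Then $\F^\nu=\range F\oplus\range H$, so there is a unique $C\in\F^{m\times\nu}$ with
\[
CF=0,\qquad CH=I,
\]
and $\ker C=\range F$. After a change of basis, $\ker F$ is spanned by the columns of $J=\left[\begin{smallmatrix}0\\ I_m\end{smallmatrix}\right]$. Set
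\[
K(z)=(I-z^{-1}F)^{-1},\qquad G(z)=K(z)H,
\]
and note that $CK=C$ and $CG=I$. Given $\Sigma$, let $\Ms$ be the set of bounded nonnegative $m\times m$ measures such that
\begin{equation}\label{moment}
\Sigma=\int_\T G\,d\mu\,G^*.
\end{equation}
Since $FG=z(G-H)$, every matrix of the form \eqref{moment} satisfies
\begin{equation}\label{structure}
\Sigma-F\Sigma F^*=HL^*+LH^*\quad\text{for some $L$}.
\end{equation}
We denote by $\Cp$ the set of positive definite $\Sigma\in\F^{\nu\times\nu}$ satisfying \eqref{structure}. It is an open convex cone in a real vector space, and it contains $\int GG^*$ by reachability.

\begin{ex}\label{toeplitz}
Let $\nu=m(n+1)$, let $F$ be the downward block shift, and let $H=(I,0,\dots,0)^*$. The blocks of $G$ are $I,z^{-1}I,\dots,z^{-n}I$, the cone $\Cp$ consists of the positive definite block Toeplitz matrices $(c_{j-k})$, and \eqref{moment} is \eqref{cov}. Other choices of $(F,H)$ give tangential Nevanlinna--Pick problems, with Pick matrix $\Sigma$, in which the value at the origin is prescribed; see \cite{G02}.
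\end{ex}

Let $\mathcal{P}$ be the space of $1\times m$ polynomials vanishing at the origin, regarded as a subspace of $L^2(\mu)$. Its closure is the past of the process. The \emph{prediction error matrix} $E(\mu)$ is the Gram matrix of the components of the rows of $G$ orthogonal to $\mathcal{P}$. Thus, for each row vector $p$,
\begin{equation}\label{Edef}
pE(\mu)p^*=\inf_{h\in\mathcal{P}}\int_\T(pG-h)\,d\mu\,(pG-h)^*.
\end{equation}
In Example~\ref{toeplitz} it is the covariance matrix of $(y_j-\hat y_j)_{j=0}^n$. Since $CG=I$, the one-step prediction error is $CE(\mu)C^*$. The matrix Szeg\H{o} theorem \cite{WM,HL} states that
\begin{equation}\label{szego}
\log\det CE(\mu)C^*=\int\log\det\Phi,
\end{equation}
where $\Phi$ is the density of the absolutely continuous part of $\mu$ and both sides may be $-\infty$.

\begin{lem}\label{Elem}
The map $\mu\mapsto E(\mu)$ is concave in the ordering of Hermitian matrices. If $\mu\in\Ms$, then $0\le FE(\mu)F^*\le E(\mu)\le\Sigma$.
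\end{lem}

\begin{proof}
The right side of \eqref{Edef} is an infimum of nonnegative linear functionals of $\mu$, and $h=0$ gives $E(\mu)\le\Sigma$. Since $pFG=z(pG-pH)$, the distance from $pFG$ to $\mathcal{P}$ equals the distance from $pG$ to the space of all polynomials. This is at most the distance from $pG$ to $\mathcal{P}$.
\end{proof}

\section{Rational solutions}\label{sec:rational}

A \emph{denominator} is a matrix $a\in\F^{m\times\nu}$ with $aJ=I$. For such an $a$, the matrix $F$ maps $\ker a$ bijectively onto $\ker C$. Hence there is a unique $R=R_a$ with
\begin{equation}\label{Rdef}
FR=I-HC,\qquad aR=0,
\end{equation}
and $\range R=\ker a$. We set $V(z)=C(I-zR)^{-1}$. For any $\alpha\in\F^{m\times\nu}$ we also introduce the polynomial
\begin{equation}\label{palpha}
p_\alpha(z)=\det\begin{bmatrix}zI-F&H\\ \alpha&0\end{bmatrix}
=\det(zI-F)\det\big(-z^{-1}\alpha G(z)\big).
\end{equation}

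\begin{lem}\label{identities}
For every denominator $a$ we have
\begin{gather}
RH=0,\qquad RF=I-Ja,\qquad VH=I,\qquad VF=zV(I-Ja),\label{id1}\\
GV=K+zR(I-zR)^{-1},\qquad aGV=aK.\label{id2}
\end{gather}
Moreover, $p_a(0)\ne0$ and $p_a(z)=p_a(0)\det(I-zR)$.
\end{lem}

\begin{proof}
The first two identities hold after multiplication from the left by $F$ and by $a$, and $\ker F\cap\ker a=0$. The next two follow from $V=C+zVR$. By \eqref{Rdef}, $HC=(I-zR)+(zI-F)R$. Multiplying by $K$ from the left and by $(I-zR)^{-1}$ from the right gives \eqref{id2}. Finally, take determinants in
\[
\begin{bmatrix}zI-F&H\\ a&0\end{bmatrix}\begin{bmatrix}-R&J\\ C&0\end{bmatrix}
=\begin{bmatrix}I-zR&zJ\\ 0&I\end{bmatrix}.\qedhere
\]
\end{proof}

For $\Sigma\in\Cp$ and a denominator $a$ with $R_a$ stable, define on $\T$
\begin{equation}\label{Phia}
\Phi_a=V(\Sigma-F\Sigma F^*)V^*=VL+(VL)^*.
\end{equation}
The McMillan degree of $VL$ is at most $\rank R=\nu-m$. Our object of study is the set
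\[
\Ap(\Sigma)=\{a\mid aJ=I,\ R_a\text{ is stable},\ \Phi_a>0\text{ on }\T\},
\]
whose elements we call the \emph{models} of $\Sigma$. The last two conditions are open in $(\Sigma,a)$.

\begin{prop}\label{recursion}
Let $\Sigma\in\Cp$, let $a$ be a denominator, and let $\mu\in\Ms$. Then $a(\Sigma-E(\mu))=0$ if and only if
\begin{equation}\label{orth}
\int_\T z^{-k}aG\,d\mu=0,\qquad k\ge1.
\end{equation}
At most one $\mu\in\Ms$ satisfies \eqref{orth}, and its Fourier coefficients are
\begin{equation}\label{ck}
\int_\T z^{-k}d\mu=CR_a^k\Sigma C^*,\qquad k\ge0.
\end{equation}
If $a\in\Ap(\Sigma)$, then $\Phi_a$ belongs to $\Ms$ and satisfies \eqref{orth}.
\end{prop}

\begin{proof}
The nonnegative matrix $\Sigma-E(\mu)$ is the Gram matrix of the projections of the rows of $G$ on the closure of $\mathcal{P}$. This gives the equivalence. Put $\Xi_k=\int z^{-k}G\,d\mu$. Then $\Xi_0=\Sigma C^*$, the $k$th Fourier coefficient of $\mu$ is $C\Xi_k$, and $\Xi_k=HC\Xi_k+F\Xi_{k+1}$. By \eqref{id1} and \eqref{orth}, $R\Xi_k=\Xi_{k+1}$ for $k\ge0$, which proves \eqref{ck}.

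Let $a\in\Ap(\Sigma)$. Since $G^*$ contains only nonnegative powers of $z$, \eqref{id2} gives $\int GVLG^*=\int KLH^*K^*$. Adding the adjoint, we obtain
\[
\int G\Phi_aG^*=\sum_{j\ge0}F^j(\Sigma-F\Sigma F^*)F^{*j}=\Sigma.
\]
Also, $aG\Phi_a=aK(\Sigma-F\Sigma F^*)V^*$ contains no positive powers of $z$, which is \eqref{orth}.
\end{proof}

\begin{ex}\label{armaex}
In Example~\ref{toeplitz}, write $a=(A_n,\dots,A_1,I)$ and $A(z)=I+A_1z+\dots+A_nz^n$. Then $aG=z^{-n}A$, and $\det A(z)=\det(I-zR_a)$ by Lemma~\ref{identities}. If $a\in\Ap(\Sigma)$, then $A\Phi_aA^*=aK(\Sigma-F\Sigma F^*)K^*a^*$ is a positive trigonometric polynomial of degree at most $n$. By the matrix Fej\'er--Riesz theorem, $\Phi_a$ has the form \eqref{arma} with a unique $B$. Conversely, a solution of the form \eqref{arma} satisfies \eqref{orth}, since $z^{-n}BB^*A^{-*}$ contains no positive powers. By \eqref{ck} its Fourier coefficients of positive index are those of $\Phi_a$, and both have mean $c_0$, so it equals $\Phi_a$. Thus $\Ap(\Sigma)$ is exactly the set of pairs $(A,B)$ solving \eqref{cov} and \eqref{arma}. As in \cite{BLGM}, pairs with a common factor are allowed, so different models may have the same density.
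\end{ex}

\begin{lem}\label{statelem}
Let $\Sigma$ be a Hermitian matrix satisfying \eqref{structure}, and let $a$ be a denominator. Let $E$ be Hermitian, put $X=\Sigma-E$ and $\Gamma=E-FEF^*$, and suppose that $aX=0$. Then
\begin{equation}\label{lyap}
X-RXR^*=R\Gamma R^*.
\end{equation}
If $R$ is stable, then $V(\Sigma-F\Sigma F^*)V^*=V\Gamma V^*$ on $\T$.
\end{lem}

\begin{proof}
We have $HL^*+LH^*=\Sigma-F\Sigma F^*=\Gamma+X-FXF^*$. Multiply by $R$ and $R^*$, or by $V$ and $V^*$, and use $RH=0$, $RFX=X$ and $VFX=zVX$.
\end{proof}

A rational function that is positive definite on $\T$ has a unique factorization $WW^*$ with $W$ holomorphic and invertible on the closed disc and $W(0)>0$. We call $W$ the \emph{outer factor}. By uniqueness, it has real coefficients if the given function has.

\begin{lem}\label{factorlem}
Let $R_a$ be stable, and let $N$ be a Hermitian matrix with $VNV^*>0$ on $\T$. Then the outer factor of $VNV^*$ is $Vw$ for a constant $\nu\times m$ matrix $w$.
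\end{lem}

\begin{proof}
We have $W=V\cdot NV^*W^{-*}$, where $NV^*W^{-*}=\sum_{j\ge0}k_jz^{-j}$. The nonnegative powers in $z^{-j}V$ sum to $VR^j$. Hence $W=V\sum_jR^jk_j$.
\end{proof}

For $a\in\Ap(\Sigma)$ we let $W=Vw$ be the outer factor of $\Phi_a$, and we write
\begin{equation}\label{notation}
W_0=Cw,\quad g=Kw,\quad \Pi=I-wW_0^{-1}C,\quad Z=R\Pi,\quad E_a=E(\Phi_a).
\end{equation}
Here $W_0=W(0)>0$, and $\Pi$ is a projection with kernel $\range w$. By \eqref{id2}, $w=\int GW$. Thus $w$ is determined by $\Phi_a$, and it is analytic in $(\Sigma,a)$ by Lemma~\ref{analyticfactor}.

\begin{lem}\label{zerolem}
Let $a\in\Ap(\Sigma)$. Then $E_a=\int gg^*$, so that $E_a-FE_aF^*=ww^*$. The matrix $Z$ is stable, $aZ=0$, $FZ=\Pi$, and
\begin{equation}\label{resolution}
\sum_{j\ge0}F^jwW_0^{-1}CZ^j=I.
\end{equation}
\end{lem}

\begin{proof}
The functions $hW$ with $h\in\mathcal{P}$ are dense in the row space $zH^2$. By \eqref{id2}, the nonpositive powers in $GW$ sum to $g$. Hence \eqref{Edef} gives $E_a=\int gg^*$. From $W=W_0+zC(I-zR)^{-1}Rw$ we get
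\[
\det W(z)\det(I-zR)=\det W_0\det(I-zZ),
\]
so $Z$ is stable. Since $C\Pi=0$, \eqref{Rdef} gives $FZ=\Pi$ and $aZ=0$. The sum in \eqref{resolution} is $\sum_jF^j(I-FZ)Z^j$, which telescopes.
\end{proof}

Lemma~\ref{Elem} suggests considering the set of Hermitian matrices
\[
\Df(\Sigma)=\{E\in\F^{\nu\times\nu}\mid FEF^*<E<\Sigma\}.
\]
It is open and convex. It is bounded, since its elements are positive definite, and it contains $\varepsilon\sum_jF^jF^{*j}$ for small $\varepsilon>0$. For $E\in\Df(\Sigma)$, partition $X=\Sigma-E$ in blocks of sizes $\nu-m$ and $m$, and define the denominator
\begin{equation}\label{pidef}
\pi(E)=(-X_{21}X_{11}^{-1},\,I).
\end{equation}
It is the unique denominator $a$ for which $aX=\rho J^*$ for some $m\times m$ matrix $\rho$.

\begin{prop}\label{lifting}
For every $\Sigma\in\Cp$ we have $\pi(\Df(\Sigma))=\Ap(\Sigma)$. In particular, $\Ap(\Sigma)$ is nonempty.
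\end{prop}

\begin{proof}
Let $a=\pi(E)$. Then $\rho>0$ is the Schur complement of $X_{11}$ in $X$. Put $E'=E+J\rho J^*$. Then $X'=\Sigma-E'\ge0$ and $aX'=0$, while $\Gamma'=E'-FE'F^*>0$ because $FJ=0$. If $qR=\lambda q$ with $q\ne0$ and $\lambda\ne0$, then \eqref{lyap} gives
\[
(1-|\lambda|^2)\,qX'q^*=|\lambda|^2q\Gamma'q^*>0.
\]
Hence $R$ is stable. By Lemma~\ref{statelem}, $\Phi_a=V\Gamma'V^*$, which is positive definite since $VH=I$.

Conversely, let $a\in\Ap(\Sigma)$. For small $\varepsilon>0$, Lemma~\ref{factorlem} applies to $\Phi_a-\varepsilon VV^*$. Therefore $\Phi_a=V\Gamma'V^*$ for some $\Gamma'\ge\varepsilon I$. By Proposition~\ref{recursion} and \eqref{id2},
\[
\Sigma=\int GV\Gamma'V^*G^*=E'+X',\qquad
E'=\sum_{j\ge0}F^j\Gamma'F^{*j},\quad X'=\sum_{j\ge1}R^j\Gamma'R^{*j}.
\]
Here $X'\ge0$ has range $\ker a$, which is complementary to $\range J$. Consequently, for small $\delta>0$, the matrix $E=E'-\delta JJ^*$ belongs to $\Df(\Sigma)$ and $a(\Sigma-E)=\delta J^*$.
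\end{proof}

We close this section by comparing $\Ap(\Sigma)$ with the constraint on the McMillan degree alone. A positive rational density $\Phi=f+f^*$, with $f$ holomorphic on the closed disc and of degree at most $\nu-m$, has a realization
\begin{equation}\label{realization}
f(z)=d+zC_1(I-zR_1)^{-1}L_1
\end{equation}
with $R_1$ stable of size $\nu-m$. We consider realizations over $\F$. Put $O=\sum_{j\ge0}F^jHC_1R_1^j$, and call \eqref{realization} \emph{regular} if $FO$ has full column rank. In Example~\ref{toeplitz} this says that all observability indices equal $n$.

\begin{prop}\label{generic}
A positive rational density in $\Ms$ equals $\Phi_a$ for some $a\in\Ap(\Sigma)$ if and only if it has a regular realization. For almost every $\Sigma\in\Cp$, every positive density in $\Ms$ with a realization \eqref{realization} is a uniform limit of densities $\Phi_a$ with $a\in\Ap(\Sigma)$.
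\end{prop}

\begin{proof}
The formula $VL=CL+zC(I-zR)^{-1}RL$ realizes $\Phi_a$ on the state space $\ker a$. By \eqref{Rdef}, $\sum_jF^jHCR^j=I$, so $O$ is the inclusion of $\ker a$ and the realization is regular. Conversely, given a regular realization, let $a$ be the denominator with $\ker a=\range O$. From $O=HC_1+FOR_1$ and \eqref{id1} we get $RO=OR_1$, so $R$ is stable. For $k\ge1$ we have $\int z^{-k}G\Phi=OR_1^{k-1}L_1$, so \eqref{orth} holds. By \eqref{structure}, $\Sigma C^*=L+HL^*C^*$. Hence the coefficients \eqref{ck} are those of \eqref{Phia}, and $\Phi=\Phi_a$.

The quadruples $(R_1,L_1,C_1,d)$ with $R_1$ stable and $\Phi>0$ form an open set in a Euclidean space, and \eqref{moment} maps this set analytically into $\Cp$. The nonregular quadruples are the zeros of the rational function $\det[FO,\,H]$. This function is not identically zero, by the first part and Proposition~\ref{lifting}, so they form a null set. By Sard's theorem and the coarea formula, almost every fiber is a manifold in which the nonregular points have measure zero. In such a fiber the regular points are dense.
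\end{proof}

\section{The optimization problem}\label{sec:opt}

For $M\in\F^{\nu\times\nu}$ with $M\ge0$, we wish to maximize
\begin{equation}\label{primal}
\mathbb{I}_M(\mu)=\int\log\det\Phi+\tr\big(ME(\mu)\big)
\end{equation}
over $\Ms$. In Example~\ref{toeplitz}, with $M=\beta^*\beta$ and $\beta=(\beta_0,\dots,\beta_n)$, this is \eqref{criterion}. By \eqref{szego} and Lemma~\ref{Elem}, $\mathbb{I}_M$ is concave, and the problem has the finite-dimensional convex relaxation
\begin{equation}\label{finite}
\text{maximize}\quad\mathbb{J}_M(E)=\log\det CEC^*+\tr(ME)\quad\text{subject to}\quad FEF^*\le E\le\Sigma,
\end{equation}
where $E$ ranges over the complex Hermitian matrices. Indeed, $\mathbb{I}_M(\mu)=\mathbb{J}_M(E(\mu))$.

Let $a\in\Ap(\Sigma)$, let $\Omega\in\F^{m\times m}$ be positive definite, and put
\[
\Lambda=a^*\Omega a,\qquad Q=G^*\Lambda G.
\]
The matrix $\Lambda$ will serve as Lagrange multiplier for \eqref{moment}. With the notation \eqref{notation}, we say that $(a,\Omega)$ is \emph{stationary} for $(\Sigma,M)$ if
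\begin{equation}\label{stat}
W^*QW=I+g^*Mg\quad\text{on }\T.
\end{equation}
This takes the place of the scalar relation $Q\Phi=P$. The definition makes sense for every Hermitian $M$. Let $\Delta$ be the solution of
\begin{equation}\label{Delta}
\Delta-F^*\Delta F=\Lambda-M.
\end{equation}

\begin{lem}\label{statlem}
The pair $(a,\Omega)$ is stationary if and only if
\begin{equation}\label{stat2}
\Delta w=C^*W_0^{-1}.
\end{equation}
In that case $\Delta=C^*W_0^{-2}C+\Pi^*\Delta\Pi$, and $\Delta>0$ if $M\ge0$.
\end{lem}

\begin{proof}
Put $\eta=\Delta w-C^*W_0^{-1}$. We have $aGW=ag$, $z^{-1}Fg=g-w$ and $Cg=W_0$. Therefore
\[
W^*QW-g^*Mg-I=g^*\Delta g-(g-w)^*\Delta(g-w)-I=g^*\eta+\eta^*g-w^*\eta.
\]
For $j\ge0$ the coefficient of $z^{-j}$ on the right is $\eta^*F^jw$. By \eqref{resolution}, all these coefficients vanish if and only if $\eta=0$.

Expanding $\Pi^*\Delta\Pi$ by means of \eqref{stat2} gives the formula for $\Delta$. Multiplying \eqref{Delta} by $Z^*$ and $Z$, and using $aZ=0$ and $FZ=\Pi$, we find $\Pi^*\Delta\Pi=Z^*(\Delta+M)Z$. Since $Z$ is stable,
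\[
\Delta=\sum_{j\ge0}Z^{*j}\big(C^*W_0^{-2}C+Z^*MZ\big)Z^j.
\]
By \eqref{resolution}, no nonzero vector is annihilated by all $CZ^j$. Hence $\Delta>0$ when $M\ge0$.
\end{proof}

\begin{lem}\label{verify}
Let $M\ge0$, and let $(a,\Omega)$ be stationary for $(\Sigma,M)$. Then $E_a$ is the unique solution of \eqref{finite}, and $\Phi_a$ is the unique maximizer of $\mathbb{I}_M$ over $\Ms$. No other pair is stationary for $(\Sigma,M)$.
\end{lem}

\begin{proof}
Let $E$ be feasible in \eqref{finite}, and put $\Gamma=E-FEF^*\ge0$ and $e=CEC^*=C\Gamma C^*$. We may assume $e>0$, since otherwise $\mathbb{J}_M(E)=-\infty$. By \eqref{Delta}, $\tr(ME)=\tr(\Lambda E)-\tr(\Delta\Gamma)$. Lemma~\ref{statlem} then yields
\begin{equation}\label{gap}
\begin{split}
\tr(\Lambda\Sigma)&+\log\det W_0^2-m-\mathbb{J}_M(E)\\
&=\tr\big(\Lambda(\Sigma-E)\big)+\tr(\Delta\Pi\Gamma\Pi^*)
+\big[\tr(W_0^{-2}e)-\log\det(W_0^{-2}e)-m\big].
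\end{split}
\end{equation}
The three terms on the right are nonnegative. They vanish at $E=E_a$ by Proposition~\ref{recursion} and Lemma~\ref{zerolem}. Conversely, suppose that they vanish. Since $\Delta>0$, the second term gives $\Pi\Gamma=0$, so $\Gamma=wYw^*$ for some $Y$. The third gives $W_0YW_0=e=W_0^2$. Hence $\Gamma=ww^*$ and $E=E_a$.

It follows that $\Phi_a$ maximizes $\mathbb{I}_M$ and that every maximizer $\mu$ has $E(\mu)=E_a$. Then $a(\Sigma-E(\mu))=0$, and $\mu=\Phi_a$ by Proposition~\ref{recursion}.

Let $(a',\Omega')$ be another stationary pair, with matrices $\Lambda'$ and $\Delta'$. It has the same density, and therefore the same $w$. By \eqref{stat2}, $D=\Delta-\Delta'$ satisfies $Dw=0$. With $Z$ formed from $a$,
\[
D=\Pi^*D\Pi=Z^*F^*DFZ=Z^*(D-\Lambda+\Lambda')Z=Z^*DZ+Z^*\Lambda'Z.
\]
Thus $D\ge0$, and by symmetry $D=0$. Hence $\Lambda=\Lambda'$. Since $J^*\Lambda J=\Omega$ and $J^*\Lambda=\Omega a$, the two pairs coincide.
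\end{proof}

The next two lemmas give the existence of a stationary pair by continuation in $M$.

\begin{lem}\label{openlem}
Let $M\ge0$, and let $(a,\Omega)$ be stationary for $(\Sigma,M)$. Then $(a,\Omega)$ extends to an analytic family of stationary pairs, defined for all $(\Sigma',M')$ near $(\Sigma,M)$ with $\Sigma'\in\Cp$ and $M'$ Hermitian.
\end{lem}

\begin{proof}
The matrix $[w,\,F]$ has rank $\nu$. Hence $\eta=\Delta w-C^*W_0^{-1}$ vanishes if and only if $(w^*\eta,F^*\eta)$ does. Here $w^*\eta=w^*\Delta w-I$ is a Hermitian $m\times m$ matrix, and $F^*\eta$ is a $\nu\times m$ matrix whose last $m$ rows are zero. So $(w^*\eta,F^*\eta)$ lies in a fixed space with the same real dimension as the space of pairs $(a,\Omega)$. By the analytic implicit function theorem, it suffices to show that its derivative with respect to $(a,\Omega)$ is injective.

Let $(\dot a,\dot\Omega)$ be in the kernel, and let dots denote derivatives in this direction, with $\Sigma$ and $M$ fixed. Since $\eta=0$ at the given point, $\dot\eta=0$, that is,
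\begin{equation}\label{dot}
\dot\Delta w=-\Delta\dot w-C^*W_0^{-1}\dot W_0W_0^{-1}.
\end{equation}
Put $X=\Sigma-E_a\ge0$. From $aX=0$ we get $a\dot E_a=\dot aX$, and hence $a\dot E_aa^*=0$. Therefore
\[
\tr(\dot\Lambda\dot E_a)=2\tr(\Omega\dot aX\dot a^*)\ge0.
\]
On the other hand, $\dot\Lambda=\dot\Delta-F^*\dot\Delta F$ and $\dot E_a-F\dot E_aF^*=\dot ww^*+w\dot w^*$. Since $C\dot w=\dot W_0$ is Hermitian, \eqref{dot} gives
\[
\tr(\dot\Lambda\dot E_a)=2\operatorname{Re}\tr(\dot w^*\dot\Delta w)
=-2\tr(\dot w^*\Delta\dot w)-2\tr\big[(W_0^{-1/2}\dot W_0W_0^{-1/2})^2\big].
\]
As $\Delta>0$, the two relations force $\dot w=0$, and then $\dot\Delta w=0$. Moreover, $Z^*\dot\Lambda Z=0$ because $aZ=0$. Consequently
\[
\dot\Delta=\Pi^*\dot\Delta\Pi=Z^*F^*\dot\Delta FZ=Z^*\dot\Delta Z,
\]
so $\dot\Delta=0$ and $\dot\Lambda=0$. It follows that $\dot\Omega=J^*\dot\Lambda J=0$ and $\Omega\dot a=J^*\dot\Lambda=0$.
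\end{proof}

\begin{lem}\label{closedlem}
For fixed $\Sigma\in\Cp$, the set of $M\ge0$ that admit a stationary pair is closed.
\end{lem}

\begin{proof}
Let $(a_k,\Omega_k)$ be stationary for $M_k\ge0$, and let $M_k\to M$. Put $\alpha_k=\Omega_k^{1/2}a_k$. Integrating the trace of \eqref{stat} gives
\[
\tr(\alpha_k\Sigma\alpha_k^*)=m+\tr(M_kE_{a_k})\le m+\tr(M_k\Sigma).
\]
After passing to a subsequence we therefore have $\alpha_k\to\alpha$, and $Q_k\to Q=(\alpha G)^*\alpha G$ uniformly on $\T$. By \eqref{stat},
\begin{equation}\label{lower}
Q_k^{-1}\le\Phi_{a_k},\qquad\text{and hence}\qquad\int\tr Q_k^{-1}\le\tr(C\Sigma C^*).
\end{equation}

We now use the integrability argument of the scalar theory; cf.\ \cite[Remark 3.6]{KLR}. Suppose that $\alpha G(z_0)v=0$ for some $z_0\in\T$ and some unit vector $v$. Then $v^*Q(z)v\le c|z-z_0|^2$ on $\T$ for a constant $c$. Since $\tr Q_k^{-1}\ge(v^*Q_kv)^{-1}$, Fatou's lemma contradicts \eqref{lower}. Thus $\alpha G$ is invertible on $\T$, and by \eqref{palpha} the polynomial $p_\alpha$ has no zeros there.

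By Lemma~\ref{identities}, the polynomials $p_{\alpha_k}=\det\Omega_k^{1/2}\,p_{a_k}$ have no zeros in the closed disc. By Hurwitz's theorem, neither has $p_\alpha$. In particular $p_\alpha(0)\ne0$, which together with $FJ=0$ shows that $\alpha J=\lim\Omega_k^{1/2}$ is invertible. Hence $\Omega_k\to\Omega>0$ and $a_k\to a=(\alpha J)^{-1}\alpha$, and $R_a$ is stable by Lemma~\ref{identities}. Then $\Phi_{a_k}\to\Phi_a$ uniformly, and \eqref{lower} gives $\Phi_a\ge Q^{-1}>0$. So $a\in\Ap(\Sigma)$, and \eqref{stat} passes to the limit.
\end{proof}

\begin{thm}\label{main1}
Let $\Sigma\in\Cp$.
\begin{enumerate}
\item[(i)] For every $M\ge0$ there is exactly one stationary pair $(a,\Omega)$, and the model $a=a(\Sigma,M)\in\Ap(\Sigma)$ is analytic in $(\Sigma,M)$. The density $\Phi_a$ is the unique maximizer of $\mathbb{I}_M$ over all measures in $\Ms$, and $E_a$ is the unique solution of the convex program \eqref{finite}.
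\item[(ii)] Every $a\in\Ap(\Sigma)$ equals $a(\Sigma,\beta^*\beta)$ for some $\beta\in\F^{m\times\nu}$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that every $a\in\Ap(\Sigma)$ belongs to a stationary pair for some $M=\beta^*\beta$. By \eqref{palpha} and Lemma~\ref{identities}, $ag=aGW$ is invertible on $\T$. Choose $t>0$ so large that $N=ta^*a-C^*W_0^{-2}C$ satisfies
\[
g^*Ng=t(ag)^*ag-I>0\quad\text{on }\T.
\]
Factor $g^*Ng=u^*u$, where $u$ has coefficients in $\F$ and is holomorphic and invertible for $|z|\ge1$, including infinity. Then $u=(u^{-*}g^*N)g$, where $u^{-*}g^*N=\sum_{j\ge0}q_jz^j$. The nonpositive powers in $z^jg$ sum to $F^jg$. Hence $u=\beta g$ with $\beta=\sum_jq_jF^j$. This says that \eqref{stat} holds with $\Omega=tI$ and $M=\beta^*\beta$.

Since $\Ap(\Sigma)$ is nonempty by Proposition~\ref{lifting}, so is the set of $M\ge0$ admitting a stationary pair. By Lemmas~\ref{openlem} and~\ref{closedlem} this set is open and closed in the convex cone $\{M\ge0\}$, so it is the whole cone. Now (i) follows from Lemmas~\ref{verify} and~\ref{openlem}, and (ii) follows from the first paragraph.
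\end{proof}

\begin{rem}
To compute the maximizer, solve \eqref{finite} for $E$, take any denominator $a$ with $a(\Sigma-E)=0$, and apply \eqref{ck}. For $M=0$, \eqref{stat} gives $\Phi_a=Q^{-1}$, the classical maximum entropy solution.
\end{rem}

One consequence is that an arbitrary model can be used as a prior with no increase in degree.

\begin{cor}\label{prior}
Let $\Psi$ be the density of a model of some $\Sigma^\circ\in\Cp$. There is a convex functional $\mathbb{S}_\Psi$ on the bounded nonnegative measures, with values in $[0,\infty]$, that vanishes only at $\Psi$ and has the following property. For every $\Sigma\in\Cp$, it has a unique minimizer over $\Ms$, and the minimizer is the density of a model of $\Sigma$.
\end{cor}

\begin{proof}
By Theorem~\ref{main1}, the given model belongs to a stationary pair $(a,\Omega)$ for some $(\Sigma^\circ,M)$ with $M\ge0$. Define
\[
\mathbb{S}_\Psi(\mu)=\int_\T\tr(Q\,d\mu)+\log\det W_0^2-m-\mathbb{I}_M(\mu).
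\]
The first term is constant on each $\Ms$, so the assertion about minimizers follows from Theorem~\ref{main1}. The identity \eqref{gap} remains valid when $\Sigma$ is replaced on both sides by $\Sigma_\mu=\int G\,d\mu\,G^*$. Taking $E=E(\mu)$, we see that $\mathbb{S}_\Psi(\mu)\ge0$, with equality at $\Psi$. If $\mathbb{S}_\Psi(\mu)=0$, then as before $E(\mu)=E_a$ and $a(\Sigma_\mu-E_a)=0$. Both $\Sigma_\mu-E_a$ and $\Sigma^\circ-E_a$ then solve \eqref{lyap} with $\Gamma=ww^*$. Hence $\Sigma_\mu=\Sigma^\circ$, and $\mu=\Psi$ by Proposition~\ref{recursion}.
\end{proof}

\section{Global coordinates}\label{sec:coord}

We next remove the redundancy in the weights. The idea is to lift a model to $\Df(\Sigma)$, move it toward a fixed center, and project back by $\pi$. The resulting flow contracts $\Ap(\Sigma)$ to the maximum entropy model $a^\circ=a(\Sigma,0)$, and its linearization gives the coordinates.

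By Proposition~\ref{lifting}, the fiber $\Df_a=\pi^{-1}(a)$ is nonempty for each model $a=(a_1,I)$. It consists of those $E\in\Df(\Sigma)$ for which
\begin{equation}\label{fiber}
\Sigma-E=\begin{bmatrix}Y&-Ya_1^*\\ -a_1Y&Y'\end{bmatrix}
\end{equation}
with $Y$ and $Y'$ Hermitian. Hence it is a bounded, open, convex set in the variables $(Y,Y')$. The barrier
\[
\mathbb{B}(E)=-\log\det(E-FEF^*)-\log\det(\Sigma-E)
\]
has a positive definite Hessian and tends to infinity at the boundary of $\Df(\Sigma)$. Let $E^\circ$ be its unique minimizer over $\Df_{a^\circ}$, and set
\[
\mathbb{D}(E)=\mathbb{B}(E)-\mathbb{B}(E^\circ)-\mathbb{B}'(E^\circ)(E-E^\circ).
\]
This function has the same two properties, and it is nonnegative and vanishes only at $E^\circ$. Let $\hat E(a)$ be its unique minimizer over $\Df_a$, and put
\[
b(a)=\mathbb{D}(\hat E(a)),\qquad X(a)=\Sigma-\hat E(a).
\]
Note that $\hat E(a^\circ)=E^\circ$. By Theorem~\ref{main1} and the implicit function theorem in the variables \eqref{fiber}, $E^\circ$ is analytic in $\Sigma$, and $b$ and $X$ are analytic in $(\Sigma,a)$.

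We describe a model by $\kappa=a_1-a_1^\circ\in\F^{m\times(\nu-m)}$ and consider the differential equation
\begin{equation}\label{flow}
\dot\kappa=-\kappa\,X_{11}(a^\circ)\,X_{11}(a)^{-1},\qquad a=a^\circ+(\kappa,0).
\end{equation}

\begin{lem}\label{lyapunov}
The function $b$ has compact sublevel sets in $\Ap(\Sigma)$ and vanishes only at $a^\circ$. Along the solutions of \eqref{flow} it satisfies $\dot b\le-b$.
\end{lem}

\begin{proof}
The set $\{b\le r\}$ is the image under $\pi$ of the compact set $\{\mathbb{D}\le r\}$. This proves the first statement. Fix $a$, write $X=X(a)$ and $X^\circ=X(a^\circ)$, and consider the curve
\[
a(s)=\pi\big((1-s)\hat E(a)+sE^\circ\big),\qquad0\le s\le1.
\]
Differentiating \eqref{pidef}, and using $X_{21}=-a_1X_{11}$ and $X^\circ_{21}=-a^\circ_1X^\circ_{11}$, we find
\[
\frac{da_1}{ds}(0)=-(X^\circ_{21}+a_1X^\circ_{11})X_{11}^{-1}=-\kappa X^\circ_{11}X_{11}^{-1}.
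\]
Thus the initial velocity of the curve is the right side of \eqref{flow}. By the convexity of $\mathbb{D}$, we have $b(a(s))\le(1-s)b(a)$, with equality at $s=0$. Differentiating at $s=0$ gives $\dot b\le-b$.
\end{proof}

\begin{thm}\label{main2}
For $\Sigma\in\Cp$ and $a\in\Ap(\Sigma)$, the solution $\kappa(t)$ of \eqref{flow} starting from $a$ exists for all $t\ge0$, and the limit
\[
\theta(\Sigma,a)=\big(1+b(a)\big)\lim_{t\to\infty}e^t\kappa(t)
\]
exists. The map $(\Sigma,a)\mapsto(\Sigma,\theta)$ is an analytic diffeomorphism
\[
\{(\Sigma,a)\mid\Sigma\in\Cp,\ a\in\Ap(\Sigma)\}\longrightarrow\Cp\times\F^{m\times(\nu-m)},
\]
under which the maximum entropy models correspond to $\theta=0$.
\end{thm}

\begin{proof}
In the variables $(\Sigma,\kappa)$, the domain is an open set containing $\Cp\times\{0\}$. The right side of \eqref{flow} is analytic there and equals $-\kappa+O(\|\kappa\|^2)$ near $\kappa=0$. Together with Lemma~\ref{lyapunov}, these are the hypotheses of Lemma~\ref{linearization}.
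\end{proof}

For covariance extension this gives the multivariable counterpart of the diffeomorphism in \cite{BLGM}.

\begin{cor}
The map $(A,B)\mapsto(c_0,\dots,c_n,\theta)$ is an analytic diffeomorphism from the set of all pairs over $\F$ in \eqref{arma} onto $\Cp\times\F^{m\times mn}$. In particular, for any given covariances in $\Cp$, each $\theta\in\F^{m\times mn}$ determines exactly one matching pair $(A,B)$, and each matching pair occurs exactly once.
\end{cor}

\begin{proof}
By Example~\ref{armaex}, the analytic map $(A,B)\mapsto(\Sigma,a)$ is a bijection onto the domain in Theorem~\ref{main2}. Its inverse is analytic, since $B=AW$ and $W$ is analytic in $(\Sigma,a)$.
\end{proof}

\section{Solutions on the boundary}\label{sec:boundary}

Condition \eqref{orth} is meaningful for every denominator, whether or not it is a model. In Example~\ref{toeplitz} it says that the extension obeys the recursion
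\[
c_k+A_1c_{k-1}+\dots+A_nc_{k-n}=0,\qquad k>n.
\]
Such a measure may have point masses, and its density may be singular at some or all points of $\T$. These are the matrix analogues of the boundary solutions in \cite[Section 5]{KLR}. They are all reached by letting the weight tend to infinity.

\begin{thm}
Let $\Sigma\in\Cp$, and let $\mu\in\Ms$ satisfy \eqref{orth} for some denominator $a$. Then $\mu$ is the unique maximizer of $\tr(aE(\cdot)a^*)$ over $\Ms$. If $\mu_t$ denotes the maximizer of $\mathbb{I}_{ta^*a}$ over $\Ms$, then $\mu_t\to\mu$ in the weak$^*$ topology as $t\to\infty$.
\end{thm}

\begin{proof}
The first statement follows from $E\le\Sigma$ and Proposition~\ref{recursion}. For $t\ge1$, compare $\mu_t$ with $(1-t^{-1})\mu+t^{-1}\mu_0$, where $\mu_0$ is the maximum entropy solution. By Lemma~\ref{Elem}, the prediction error matrix of this mixture dominates both $(1-t^{-1})E(\mu)$ and $t^{-1}E(\mu_0)$. Hence
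\[
\log\det C\Sigma C^*+t\tr\big(aE(\mu_t)a^*\big)\ge\mathbb{I}_{ta^*a}(\mu_t)
\ge\mathbb{I}_0(\mu_0)-m\log t+(t-1)\tr(a\Sigma a^*).
\]
It follows that $\tr\big(a(\Sigma-E(\mu_t))a^*\big)\to0$. In other words, the norms in $L^2(\mu_t)$ of the projections of the rows of $aG$ on the past tend to zero. Since $\mu_t(\T)=C\Sigma C^*$, the Cauchy--Schwarz inequality gives $\int z^{-k}aG\,d\mu_t\to0$ for each $k\ge1$. The set $\Ms$ is weak$^*$ compact, and every cluster point of $(\mu_t)$ satisfies \eqref{orth}. By Proposition~\ref{recursion}, every cluster point equals $\mu$.
\end{proof}

\section{Appendix}\label{sec:app}

The first lemma is a standard property of spectral factorization.

\begin{lem}\label{analyticfactor}
The outer factor of $\Phi_a$, as an element of the matrix Wiener algebra, is analytic in $(\Sigma,a)$ for $\Sigma\in\Cp$ and $a\in\Ap(\Sigma)$.
\end{lem}

\begin{proof}
For a fixed denominator $a'$ we have $R_a=(I-Ja)R_{a'}$. Hence $\Phi_a$ is analytic in $(\Sigma,a)$ as an element of the Wiener algebra. Consider the map $W\mapsto WW^*$, from the elements with no negative powers and with $W(0)$ Hermitian to the Hermitian-valued elements. At an outer factor $W$, its derivative sends $WY$ to $W(Y+Y^*)W^*$. The function $Y+Y^*$ determines the coefficients of $Y$ of positive index, and these are unrestricted. The constant term has the form $Y(0)=W_0^{-1}S$ with $S$ Hermitian, and $S\mapsto W_0^{-1}S+SW_0^{-1}$ is a bijection of the Hermitian matrices. So the derivative is an isomorphism, and the analytic inverse function theorem applies. Elements close to $W$ are again outer factors.
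\end{proof}

The second lemma combines Poincar\'e's linearization with a radial stretching.

\begin{lem}\label{linearization}
Let $\mathcal{S}\subset\mathbb{R}^p$ be open, and let $U\subset\mathcal{S}\times\mathbb{R}^q$ be an open set containing $\mathcal{S}\times\{0\}$, with slices $U_s$. Let $\xi:U\to\mathbb{R}^q$ and $b:U\to[0,\infty)$ be analytic. Suppose that, for each $s\in\mathcal{S}$,
\begin{enumerate}
\item[(a)] $b(s,\cdot)$ has compact sublevel sets in $U_s$ and vanishes only at $0$;
\item[(b)] $\xi(s,0)=0$ and $\partial_\kappa\xi(s,0)=-I$;
\item[(c)] $\partial_\kappa b\cdot\xi\le-b$.
\end{enumerate}
Then the flow $\varphi_t$ of $\xi(s,\cdot)$ exists for all $t\ge0$, the limit $\vartheta(s,\kappa)=\lim_{t\to\infty}e^t\varphi_t(\kappa)$ exists, and $(s,\kappa)\mapsto(s,(1+b)\vartheta)$ is an analytic diffeomorphism of $U$ onto $\mathcal{S}\times\mathbb{R}^q$.
\end{lem}

\begin{proof}
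By (c), $b\circ\varphi_t\le e^{-t}b$. By (a), all trajectories therefore exist for $t\ge0$ and tend to $0$.

Fix $s_0\in\mathcal{S}$, and extend $\xi$ holomorphically to a complex neighborhood of $(s_0,0)$. The identities (b) persist there. After shrinking the neighborhood to a product of balls, we have $\|\xi+\kappa\|\le c\|\kappa\|^2\le\frac14\|\kappa\|$ for a constant $c$. Then $\|\varphi_t(\kappa)\|\le e^{-3t/4}\|\kappa\|$, and so
\[
\Big\|\frac{d}{dt}\,e^t\varphi_t(\kappa)\Big\|\le ce^{-t/2}\|\kappa\|^2.
\]
Hence $e^t\varphi_t$ converges uniformly on this neighborhood to a holomorphic function $\vartheta=\kappa+O(\|\kappa\|^2)$.

Every trajectory in $U_{s_0}$ enters this neighborhood. Thus the limit exists on all of $U$, and $\vartheta=e^t\,\vartheta\circ\varphi_t$. This identity shows that $\vartheta$ is analytic on $U$ and that $\partial_\kappa\vartheta$ is everywhere invertible. It also shows that $\vartheta$ is injective on each $U_s$, because $\varphi_t$ is injective and $\vartheta$ is injective near $0$.

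Fix $s$. The set $\mathcal{O}=\vartheta(U_s)$ is open and satisfies $e^{-t}\mathcal{O}\subset\mathcal{O}$ for $t\ge0$. On $\mathcal{O}$ the function $h=b\circ\vartheta^{-1}$ satisfies $x\cdot\nabla h\ge h\ge0$ by (c). The map $x\mapsto(1+h(x))x$ is therefore strictly increasing along each ray, and its Jacobian determinant is
\[
(1+h)^{q-1}(1+h+x\cdot\nabla h)>0.
\]
If a ray leaves $\mathcal{O}$ at a finite distance, then $h\to\infty$ there, since the sublevel sets of $h$ are compact subsets of $\mathcal{O}$. In all cases the part of the ray lying in $\mathcal{O}$ is mapped onto the whole ray. Thus $(s,\kappa)\mapsto(s,(1+b)\vartheta)$ is an analytic bijection onto $\mathcal{S}\times\mathbb{R}^q$ with invertible derivative.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLN} A. Blomqvist, A. Lindquist and R. Nagamune, Matrix-valued Nevanlinna--Pick interpolation with complexity constraint: an optimization approach, \emph{IEEE Trans. Automat. Control} 48 (2003), 2172--2190.

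\bibitem{BEFB} S. Boyd, L. El Ghaoui, E. Feron and V. Balakrishnan, \emph{Linear Matrix Inequalities in System and Control Theory}, SIAM, 1994.

\bibitem{BMM} J. Bu, A. Mesbahi and M. Mesbahi, On topological and metrical properties of stabilizing feedback gains: the MIMO case, arXiv:1904.02737.

\bibitem{BGL} C. I. Byrnes, T. T. Georgiou and A. Lindquist, A generalized entropy criterion for Nevanlinna--Pick interpolation with degree constraint, \emph{IEEE Trans. Automat. Control} 46 (2001), 822--839.

\bibitem{BGuL} C. I. Byrnes, S. V. Gusev and A. Lindquist, A convex optimization approach to the rational covariance extension problem, \emph{SIAM J. Control Optim.} 37 (1998), 211--229.

\bibitem{BL} C. I. Byrnes and A. Lindquist, The generalized moment problem with complexity constraint, \emph{Integral Equations Operator Theory} 56 (2006), 163--180.

\bibitem{BLGM} C. I. Byrnes, A. Lindquist, S. V. Gusev and A. S. Matveev, A complete parameterization of all positive rational extensions of a covariance sequence, \emph{IEEE Trans. Automat. Control} 40 (1995), 1841--1857.

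\bibitem{CL} Y. Cui and A. Lindquist, The covariance extension equation: a Riccati-type approach to analytic interpolation, arXiv:2010.07081.

\bibitem{FMP} A. Ferrante, C. Masiero and M. Pavon, Time and spectral domain relative entropy: a new approach to multivariate spectral estimation, \emph{IEEE Trans. Automat. Control} 57 (2012), 2561--2575.

\bibitem{FPR} A. Ferrante, M. Pavon and F. Ramponi, Hellinger versus Kullback--Leibler multivariable spectrum approximation, \emph{IEEE Trans. Automat. Control} 53 (2008), 954--967.

\bibitem{FPZ} A. Ferrante, M. Pavon and M. Zorzi, Application of a global inverse function theorem of Byrnes and Lindquist to a multivariable moment problem with complexity constraint, in \emph{Three Decades of Progress in Control Sciences}, Springer, 2010, 153--167.

\bibitem{Franke} J. Franke, ARMA processes have maximal entropy among time series with prescribed autocovariances and impulse responses, \emph{Adv. in Appl. Probab.} 17 (1985), 810--840.

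\bibitem{G83} T. T. Georgiou, \emph{Partial Realization of Covariance Sequences}, Ph.D. thesis, University of Florida, 1983.

\bibitem{G87} T. T. Georgiou, Realization of power spectra from partial covariance sequences, \emph{IEEE Trans. Acoust. Speech Signal Process.} 35 (1987), 438--449.

\bibitem{G02} T. T. Georgiou, The structure of state covariances and its relation to the power spectrum of the input, \emph{IEEE Trans. Automat. Control} 47 (2002), 1056--1066.

\bibitem{G06} T. T. Georgiou, Relative entropy and the multivariable multidimensional moment problem, \emph{IEEE Trans. Inform. Theory} 52 (2006), 1052--1066.

\bibitem{GL} T. T. Georgiou and A. Lindquist, Kullback--Leibler approximation of spectral density functions, \emph{IEEE Trans. Inform. Theory} 49 (2003), 2910--2917.

\bibitem{HL} H. Helson and D. Lowdenslager, Prediction theory and Fourier series in several variables, \emph{Acta Math.} 99 (1958), 165--202.

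\bibitem{Kalman} R. E. Kalman, Realization of covariance sequences, in \emph{Toeplitz Centennial}, Birkh\"auser, 1982, 331--342.

\bibitem{KLR} J. Karlsson, A. Lindquist and A. Ringh, The multidimensional moment problem with complexity constraint, \emph{Integral Equations Operator Theory} 84 (2016), 395--418.

\bibitem{Kimura} H. Kimura, Positive partial realization of covariance sequences, in \emph{Modelling, Identification and Robust Control}, North-Holland, 1986, 499--513.

\bibitem{MM} M. Moklyachuk and A. Masyutka, Extrapolation of multidimensional stationary processes, \emph{Random Oper. Stoch. Equ.} 14 (2006), 233--244.

\bibitem{MR} C. T. Mullis and R. A. Roberts, The use of second-order information in the approximation of discrete-time linear systems, \emph{IEEE Trans. Acoust. Speech Signal Process.} 24 (1976), 226--238.

\bibitem{TG} M. S. Takyar and T. T. Georgiou, Analytic interpolation with a degree constraint for matrix-valued functions, \emph{IEEE Trans. Automat. Control} 55 (2010), 1075--1088.

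\bibitem{VP} K. S. Vastola and H. V. Poor, Robust Wiener--Kolmogorov theory, \emph{IEEE Trans. Inform. Theory} 30 (1984), 316--327.

\bibitem{WM} N. Wiener and P. Masani, The prediction theory of multivariate stochastic processes, I, \emph{Acta Math.} 98 (1957), 111--150.

\bibitem{ZPT} Y. Zheng, C.-F. Pai and Y. Tang, Benign nonconvex landscapes in optimal and robust control, Part II: extended convex lifting, arXiv:2406.04001.

\bibitem{Zhu} B. Zhu, On the uniqueness result of Theorem 6 in ``Relative entropy and the multivariable multidimensional moment problem'', arXiv:1805.12060.

\bibitem{ZB} B. Zhu and G. Baggio, On the existence of a solution to a spectral estimation problem \`a la Byrnes--Georgiou--Lindquist, arXiv:1709.09012.

\bibitem{ZZ} B. Zhu and M. Zorzi, On the spectral estimation of VARMA processes, arXiv:2611.13973.

\bibitem{Zorzi} M. Zorzi, A new family of high-resolution multivariate spectral estimators, \emph{IEEE Trans. Automat. Control} 59 (2014), 892--904.

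\end{thebibliography}

\end{document}
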